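# The Degenerate Gradient Flow of O'Hara's Knot Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $L^2$-gradient flow of O'Hara's energy $E^{\alpha,p}$ plus a positive multiple of the length for $p>1$. This equation degenerates wherever the curvature vanishes. For $p\ge2$ and $2<\alpha<2+1/p$, and in part of the range $1<p<2$, we prove that every knot of finite energy starts a unique global solution. The solution immediately has Hölder continuous curvature, depends continuously on the data, and subconverges to critical points. It converges if one of its limit curves has no inflection point.

## 1. Introduction

Does a self-repelling knot know how to move? For the energies

$$E^{\alpha,p}(\gamma)=\iint\Big(\frac1{|\gamma(x)-\gamma(y)|^\alpha}-\frac1{d_\gamma(x,y)^\alpha}\Big)^p\,ds(x)\,ds(y)$$

of O'Hara [15], this asks whether steepest descent determines one evolution, for all time, from every knot. Here $d_\gamma$ is the distance along the closed curve $\gamma$ in $\mathbb R^n$.

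For $p=1$ much is known. Freedman, He, and Wang [11] proposed the flow of the Möbius energy $E^{2,1}$. He [12] treated it for short times, and Blatt [6] described its possible singularities. For $\alpha\in(2,3)$, Blatt [5] showed that the flow of $E^{\alpha,1}$ plus length exists forever from smooth data and converges. He left open the case $p\neq1$, where he expected a degenerate equation.

Indeed, for $p>1$ the linearized operator has order $3+(\alpha-2)p$, and its leading coefficient is a multiple of $|\kappa|^{2p-2}$. So the parabolic theory used in [5] breaks down at inflection points.

The energy spaces for $p>1$ were identified in [4], and variational formulas were derived in [13]. Regularity of critical knots in the scale-invariant case was studied in [8]. Matt, Steenebrügge, and von der Mosel [14] constructed global gradient flows with respect to Banach norms. For Sobolev gradient flows of tangent-point energies see [10], and for weak solutions of the related $p$-elastic flow see [7]. We know of no uniqueness or regularity theorem for the $L^2$-flow of $E^{\alpha,p}$ with $p>1$.

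Throughout, $F=E^{\alpha,p}+\lambda L$, where $L$ is the length and $\lambda>0$, and

$$\alpha>2,\qquad \alpha p<2p+1,\qquad p(\alpha-1)>2. \tag{1.1}$$

The second condition says that smooth knots have finite energy. The third follows from the first if $p\ge2$.

By a *knot* we mean an embedded closed regular $C^1$ curve $\gamma$. Its image, unit tangent, and curvature vector are $\Gamma$, $\tau$, and $\kappa$. A knot of finite energy *has an $L^2$-gradient* if there is a normal field $V=V(\gamma)\in L^2$ with

$$DF(\gamma)[\xi]=-\int\langle V,\xi\rangle\,ds \tag{1.2}$$

for all smooth $\xi$. It is *critical* if $V=0$. Let $\mathbb T=\mathbb R/\mathbb Z$.

**Definition 1.1.** A *solution* is a family $\gamma\in C^0([0,T),C^1(\mathbb T,\mathbb R^n))$ of constant speed knots with the following properties. It is locally Lipschitz from $(0,T)$ to $L^2$. For $t>0$ the knot $\gamma_t$ has an $L^2$-gradient, and $F(\gamma_t)+t\|V(\gamma_t)\|_{L^2}^2$ is bounded on bounded time intervals. Finally,

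$$\partial_t^\perp\gamma=V(\gamma_t)\quad\text{for almost every }t .$$

**Theorem 1.2 (Global well-posedness).** *Assume (1.1), and let $\gamma_0$ be any constant speed knot of finite energy. Then there is a solution on $[0,\infty)$ starting at $\gamma_0$. Every other solution starting at $\gamma_0$ agrees with it up to re-parameterization. Moreover:*

1. *$F(\gamma_t)+\int_0^t\|V\|_{L^2}^2\,dt'=F(\gamma_0)$ for all $t$.*
2. *$\|V(\gamma_t)\|_{L^2}^2+\|\kappa_t\|_{C^{\eta}}\le C(1+1/t)$, where $\eta=(\alpha-2)/2$ and $C$ depends on $\gamma_0$ only through a bound for $F(\gamma_0)$.*
3. *If initial curves of bounded energy converge in $C^1$, the solutions converge in $C^1$ up to re-parameterization, locally uniformly in time.*
4. *Every sequence $t_j\to\infty$ has a subsequence along which $\gamma_{t_j}$, after translations, converges in $C^2$ to a critical knot in the class of $\gamma_0$.*

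**Theorem 1.3 (Convergence).** *If one of the limits in (4) has nowhere vanishing curvature, then $\gamma_t$ converges in $C^2$ as $t\to\infty$, after re-parameterization and without translations. In particular, every knot whose energy is sufficiently close to $\inf F$ flows to a round circle.*

We do not treat exponents outside (1.1), and we do not prove full convergence when every limit curve has an inflection point. Nothing here says that the limit minimizes the energy in its class.

Let us outline the proof. Its core is a semiconvexity inequality, Proposition 3.3, whose constant is $C(1+\|V\|_{L^2}^2)$. The exponent $2$ is decisive, because this is the quantity that the energy identity makes integrable in time.

In Section 2 we write the energy as a convex function of local variances of the tangent. This leaves one negative term in the second-order expansion. In Section 3 we absorb it by a Hardy inequality with degenerate weights. The length term supplies the missing coercivity where the curve is flat, and the equation itself limits the concentration of energy. The same semiconvexity inequality then gives a global bound for the velocity (Section 4) and uniqueness (Section 5). Section 6 contains a Łojasiewicz–Simon estimate.

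Several tools are classical. Convexity of the integrand is used in [1]. Our difference quotients follow the method for the fractional $p$-Laplacian [9], and the chaining in Section 3.2 is modeled on Hardy inequalities on trees [3]. The time discretization is of the type introduced in [2].

## 2. The Structure of the Energy

We put

$$a=(\alpha-2)p\in(0,1),\qquad \beta=\frac{\alpha p-2}{2p}\in\big(\tfrac12,1\big),\qquad \vartheta=\beta+\frac1{2p}<1 .$$

Note that $\eta=\beta+\frac1p-1$. Let $\mathcal C_\Lambda$ be the set of knots with $F\le\Lambda$. Unless we say otherwise, the constants $c$, $C$, and those hidden in $\lesssim$ depend only on $\alpha,p,\lambda,n,\Lambda$. We write $\|\cdot\|$ for the $L^2$-norm and $\Delta_hu=u(\cdot+h)-u$.

### 2.1 Coercivity

Let $\gamma$ be parameterized by arc length on $\mathbb R/L\mathbb Z$. On the set of intervals $I=[x,x+r]$ with $0<r<L/2$ we use the measure $d\nu=2r^{-\alpha p}\,dx\,dr$. We write $u_I$, $\operatorname{Var}_Iu$, and $\operatorname{Cov}_I(u,w)$ for the mean, variance, and covariance on $I$. For $I\subset J$,

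$$|I|\operatorname{Var}_Iu\le|J|\operatorname{Var}_Ju,\qquad |I|\,|u_I-u_J|^2\le|J|\operatorname{Var}_Ju. \tag{2.1}$$

Put

$$v=v(I)=\operatorname{Var}_I\tau=1-r^{-2}|\gamma(x+r)-\gamma(x)|^2 .$$

Then

$$E^{\alpha,p}(\gamma)=\int f(v)\,d\nu,\qquad f=g^p,\qquad g(v)=(1-v)^{-\alpha/2}-1 .$$

The function $f$ is convex and increasing on $[0,1)$, and

$$(1-v)f'-\tfrac{\alpha p}2f=\tfrac{\alpha p}2\,g^{p-1}. \tag{2.2}$$

We use the seminorm $[u]^{2p}=\int(\operatorname{Var}_Iu)^p\,d\nu$.

**Lemma 2.1.** *For $0<h\le L/8$,*

$$\|\Delta_hu\|_\infty\lesssim h^\beta[u],\qquad \|\Delta_hu\|_{L^{2p}}\lesssim h^\vartheta[u],$$

*with constants depending only on $\alpha$ and $p$. The bound for $|\Delta_hu(x)|$ only involves intervals $I\subset[x-4h,x+4h]$ of length at most $4h$.*

*Proof.* By (2.1), $(\operatorname{Var}_Iu)^p$ is at most $C|I|^{\alpha p-2}$ times the integral of $(\operatorname{Var}_Ju)^p\,d\nu$ over $J\supset I$ with $|J|\le2|I|$. Hence $(\operatorname{Var}_{[x,x+r]}u)^{1/2}$, as a function of $x$, has $L^\infty$-norm $\lesssim r^\beta[u]$ and $L^{2p}$-norm $\lesssim r^\vartheta[u]$. Now compare $u(x)$ and $u(x+h)$ with $u_{[x,x+2h]}$ through chains of intervals whose lengths halve. ∎

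The following facts go back to [15, 4].

**Lemma 2.2.** *On $\mathcal C_\Lambda$ we have $c\le L\le C$, $|\tau(x)-\tau(y)|\lesssim d_\gamma(x,y)^\beta$, and $d_\gamma(x,y)\lesssim|\gamma(x)-\gamma(y)|$. Modulo translations, the constant speed curves in $\mathcal C_\Lambda$ form a compact subset of $C^1$, on which $F$ is lower semicontinuous.*

*Proof.* Since $f(v)\ge(\alpha v/2)^p$, we have $[\tau]\lesssim1$, and Lemma 2.1 gives the Hölder bound. As $\int\tau=0$, this bounds $L$ from below. It also gives the chord estimate for $d_\gamma\le d_0$.

If $d_\gamma(x,y)\ge d_0$ and the chord has small length $\varepsilon$, the pairs within distance $\varepsilon$ of $(x,y)$ contribute at least $c\varepsilon^{2-\alpha p}$ to the energy. So $\varepsilon\ge c$. The rest follows from the Arzelà–Ascoli theorem and Fatou's lemma. ∎

In particular $v\le1-c$ on $\mathcal C_\Lambda$. So $g$, $f$, and $f'$ are comparable to $v$, $v^p$, and $v^{p-1}$.

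### 2.2 The First Variation

Call $\xi\in C^1$ *admissible* if $[\xi']<\infty$. With $b=\langle\tau,\xi'\rangle$ and $y=x+r$ we have

$$DF[\xi]=\lambda\int b\,dx+\int\Big\{2f'(v)\big(\operatorname{Cov}_I(\tau,\xi')-v\,b_I\big)+f(v)\big(b(x)+b(y)-\alpha p\,b_I\big)\Big\}d\nu. \tag{2.3}$$

This is the pointwise derivative of the integrand of $F(\gamma+t\xi)$ at $t=0$. To justify it, note that the analogue of $v$ for $\gamma+t\xi$ is the variance of its unit tangent with respect to its arc length. This variance and its $t$-derivative are $O(v+\operatorname{Var}_I\xi')$. So the integrand is Lipschitz in $t$ with an integrable constant.

By mollification, (1.2) extends to all admissible $\xi$. By dominated convergence, $F$ and $DF[\xi]$ are continuous along sequences that converge in $C^2$ to a knot. Hence:

> **(Closedness)** If $\gamma_i\to\gamma$ in $C^2$ and $\|V(\gamma_i)\|$ is bounded, then $\gamma$ has an $L^2$-gradient and $V(\gamma_i)\rightharpoonup V(\gamma)$.

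### 2.3 Convexity

For a vector field $k$ define

$$D(k)=\|k\|^2+\int v^{p-1}\operatorname{Var}_Ik\;d\nu,\qquad N(k)=\int v^p\,|k_I|^2\,d\nu .$$

**Lemma 2.3.** *There is $\mu_0>0$ with the following property. Let $\gamma\in\mathcal C_\Lambda$ have unit speed. Let $\delta$ be admissible, and let $\gamma+\delta\in\mathcal C_\Lambda$ have speed $m$ and unit tangent $\tau+k$. Suppose that $|m-1|\le\mu\le\mu_0$ and $|m'|\le\mu/\ell$ for some $\ell\in(0,1]$. Then*

$$F(\gamma+\delta)-F(\gamma)-DF[\delta]\ \ge\ c\,D(k)-C\,N(k)-C\mu^2\ell^{-2\vartheta}.$$

*Proof.* Put $\sigma=m-1$, $\tilde\tau=\tau-\tau_I$, and $W=\operatorname{Var}_Ik$. We collect error terms in

$$\mathcal R=\mu^2v+\mu\sqrt{vW}+\mu W .$$

We have $\delta'=k+\sigma\tau+\sigma k$ and $b=\langle\tau,\delta'\rangle=\sigma-\frac12m|k|^2$. So the length term contributes exactly $\frac\lambda2\int m|k|^2$.

Let $v_1$ be the variance of $\tau+k$ on $I$ with respect to the weight $m/m_I$, and let $M=m(x)m(y)m_I^{-\alpha p}$. The arc of $\gamma+\delta$ over $I$ is the shorter one unless $L/2-r\lesssim\mu$. In that case the two arcs differ in length by $O(\mu)$. Therefore

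$$E^{\alpha,p}(\gamma+\delta)\ge\int Mf(v_1)\,d\nu-C\mu^2 .$$

Expanding the weight gives

$$v_1-v=2\operatorname{Cov}_I(\tau,k)+W+\big((\sigma-\sigma_I)|\tilde\tau|^2\big)_I+O(\mathcal R).$$

Since $f(v_1)\ge f(v)+f'(v)(v_1-v)$, we obtain

$$\begin{aligned}Mf(v_1)-f\ \ge\ &f\cdot\big(\sigma(x)+\sigma(y)-\alpha p\,\sigma_I\big)\\&+f'\cdot\Big(2\operatorname{Cov}_I(\tau,k)+W+\big((\sigma-\sigma_I)|\tilde\tau|^2\big)_I\Big)-Cv^{p-1}\mathcal R .\end{aligned}$$

We now evaluate (2.3). The identity $2\langle\tilde\tau,\tau\rangle=|\tilde\tau|^2+v$ gives

$$2\operatorname{Cov}_I(\tau,\sigma\tau)-2v\sigma_I=\big((\sigma-\sigma_I)|\tilde\tau|^2\big)_I .$$

Furthermore

$$|\operatorname{Cov}_I(\tau,\sigma k)|\lesssim\mu\sqrt{vW}+\mu\min(1,r/\ell)\sqrt v\,|k_I| .$$

Subtract the integrand of (2.3) from the lower bound for $Mf(v_1)-f$. The first-order terms cancel. Dropping the nonnegative term $\frac12f\cdot(m|k|^2(x)+m|k|^2(y))$, we are left with at least

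$$f'W-\big(vf'+\tfrac{\alpha p}2f\big)(1+\mu)\big(W+|k_I|^2\big)-Cv^{p-1}\mathcal R-C\mu\min(1,r/\ell)\,v^{p-1/2}|k_I| .$$

By (2.2) and Young's inequality, for small $\mu_0$ this is at least

$$c\,v^{p-1}W-Cv^p|k_I|^2-C\mu^2v^p-C\mu^2\min(1,r/\ell)^2v^{p-1}.$$

Finally, Hölder's inequality gives

$$\int\min(1,r/\ell)^2v^{p-1}d\nu\lesssim\big(\ell^{1-\alpha p}\big)^{1/p}=\ell^{-2\vartheta}. \qquad ∎$$

### 2.4 Regularity

**Proposition 2.4.** *Let $\gamma\in\mathcal C_\Lambda$ have an $L^2$-gradient. Put $A=1+\|V\|^2$ and $K=1+\|\kappa\|_\infty$. Then $\gamma\in C^{2,\eta}$ and*

$$K^6\le K^{4+4\vartheta}\lesssim A,\qquad \|\kappa\|_{C^\eta}+D(\kappa)\lesssim A. \tag{2.4}$$

*Proof.* Apply Lemma 2.3 with $\mu=0$ to the shifted curves $\gamma(\cdot\pm h)$, which have the same energy as $\gamma$, and add the two inequalities. We have

$$\|\Delta_h\gamma+\Delta_{-h}\gamma\|\le h\|\Delta_h\tau\|,\qquad N(k)\lesssim\|k\|_\infty^2,\qquad \operatorname{Var}_I\Delta_h\tau\le2v(I)+2v(I+h).$$

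This gives

$$D(\Delta_h\tau)+[\Delta_h\tau]^{2p}\lesssim\|\Delta_h\tau\|_\infty^2+\|V\|\,h\,\|\Delta_h\tau\|. \tag{2.5}$$

Suppose that $\tau$ is Hölder continuous with exponent $e\le1$. Then (2.5) and Lemma 2.1 give $\|\Delta_h^2\tau\|_\infty=O(h^{\beta+e/p})$, and $\beta+e/p\ge e+\eta$. We start with $e=\beta$ and use the characterization of Hölder spaces by second differences. After finitely many steps we obtain $\tau\in C^1$.

Now put $G=K^2+\|V\|\,\|\kappa\|_{L^{2p}}$. The right-hand side of (2.5) is $\lesssim h^2G$. So $D(\kappa)\lesssim G$, and

$$\|\Delta_h^2\tau\|_\infty\lesssim h^{\beta+1/p}G^{1/(2p)},\qquad \|\Delta_h^2\tau\|_{L^{2p}}\lesssim h^{\vartheta+1/p}G^{1/(2p)} .$$

In particular $\kappa$ has $C^\eta$-seminorm $\lesssim G^{1/(2p)}$.

Sum the identity $\Delta_h\tau/h=\Delta_{2h}\tau/(2h)-\Delta_h^2\tau/(2h)$ over the dyadic scales below $cG^{-1/2}$. At the top scale use Lemma 2.1 for $\tau$. This yields

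$$K\lesssim G^{(1-\beta)/2},\qquad \|\kappa\|_{L^{2p}}\lesssim G^{(1-\vartheta)/2}.$$

Thus $G\lesssim G^{1-\beta}+\|V\|G^{(1-\vartheta)/2}$, so $G\lesssim A^{1/(1+\vartheta)}$. It follows that $K^{4+4\vartheta}\lesssim A^{2(1-\beta)}\le A$. Since $\vartheta>\frac12$, this proves (2.4). ∎

## 3. Interpolation Estimates

In Sections 3.1 and 3.2, $\gamma\in\mathcal C_\Lambda$ has unit speed and an $L^2$-gradient, and $A=1+\|V\|^2$. We put $\zeta=\beta-\frac12>0$.

Let $T$ be a large number, to be fixed below in terms of $\alpha$ and $p$. We consider the dyadic intervals $P$ of $\mathbb R/L\mathbb Z$ of length at most $\rho_0$, where $\rho_0\le\min(1,L/(8T))$ is the largest such dyadic length. By $tP$ we mean the concentric dilate. Define

$$\omega_P=v(TP)^{p-1}|P|^{2-\alpha p},\qquad \Omega_P=|P|\Big(1+\sum_{J\supseteq P}\frac{\omega_J}{|J|}\Big),\qquad E_P=\int_{x\in P,\ r\le|P|}v^p\,d\nu,$$

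where the sum is over dyadic $J$.

The intervals $I\supset TP$ with $|I|\le2T|P|$ have $\nu$-measure comparable to $|P|^{2-\alpha p}$. Each $I$ occurs in this way for boundedly many $P$. So (2.1) gives, for every $\epsilon>0$,

$$\sum_P\omega_P\operatorname{Var}_{3P}k\lesssim D(k),\qquad \sum_P|P|^\epsilon\,\Omega_P\operatorname{Var}_Pk\le C_\epsilon D(k). \tag{3.1}$$

For the second estimate we exchange the sums over $P$ and $J$. Within each generation, $\sum_{P\subset J}|P|\operatorname{Var}_Pk\le|J|\operatorname{Var}_Jk$.

### 3.1 A Local Energy Estimate

**Lemma 3.1.** *For a suitable $T=T(\alpha,p)$ and all $P$,*

$$E_P\lesssim B:=|P|^\zeta\,\Omega_P+\|V\|^2|P|^{3+\zeta}.$$

*Proof.* Let $e(t)$ be the integral of $v^p\,d\nu$ over the intervals $I\subset tP$ with $|I|\le|P|$. We will find $\epsilon_1>0$, independent of $T$, such that

$$e(t)\lesssim B+|P|^{\epsilon_1}e(t+6)\qquad\text{for }3\le t\le T-6. \tag{3.2}$$

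Choose an integer $j$ with $j\epsilon_1\ge2$ and put $T=3+6j$. Iterating (3.2) gives $E_P\le e(3)\lesssim B+|P|^2\lesssim B$.

To prove (3.2), let $x_0$ be the center of $P$. Let $\chi$ be a standard cutoff function that equals $1$ on $tP$ and is supported in $(t+2)P$. We test with

$$\xi=\chi z,\qquad z(x)=\gamma(x)-\gamma(x_0)-(x-x_0)\tau(x_0).$$

Let $\Theta=\max_{(t+4)P}|\tau-\tau(x_0)|$. Then $|\xi'|\lesssim\Theta$ and $|\xi|\lesssim\Theta|P|$. Lemma 2.1 and its local form give

$$\Theta\lesssim|P|^\beta,\qquad \Theta\lesssim|P|^\beta e(t+6)^{1/(2p)} .$$

Hence $|DF[\xi]|\lesssim\|V\|\,|P|^{3/2+\beta}\lesssim B$. The length term in (2.3) is $\lesssim|P|^{1+\beta}\lesssim B$.

Only intervals that meet the support of $\chi$ contribute to the $\nu$-integral in (2.3). Define $q\le1$ by $q^{2-p-\alpha p}=|P|^{-1/2}$, and call $I$ *short* if $|I|\le q|P|$.

*Long intervals.* The integrand is at most

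$$C\Theta\,v^{p-1}\big(\min(1,|P|/|I|)+1_{\{\text{an endpoint of }I\text{ lies in }\operatorname{supp}\chi\}}\big).$$

We distinguish three ranges of lengths.

- Lengths in $[|J|/2,|J|]$, for a dyadic ancestor $J$ of $P$, contribute $\lesssim\Theta\,\omega_J|P|/|J|$.
- Lengths above $\rho_0$ contribute $\lesssim\Theta|P|$.
- For $q|P|\le|I|\le|P|$ we have $v\lesssim v(TP)/q$, and these intervals have measure $\lesssim q^{1-\alpha p}|P|^{2-\alpha p}$. They contribute $\lesssim\Theta|P|^{-1/2}\omega_P$.

The total is $\lesssim|P|^\zeta\Omega_P$. The last computation also bounds the contribution of the long intervals to $e(t)$, since $v\lesssim|P|^{2\beta}$ on them.

*Short intervals.* On $I=[x,x+r]$, the field $\xi'-\chi(x)\tau$ has oscillation $\lesssim\Theta r/|P|$. Therefore

$$\operatorname{Cov}_I(\tau,\xi')\ge\chi(x)v-C\sqrt v\,\Theta r/|P| .$$

The terms of (2.3) that contain $b$ are $O(\Theta v^p)$. Altogether,

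$$e(t)\lesssim B+\Theta\,e(t+4)+\Theta\int_{\rm short}v^{p-1/2}\frac r{|P|}\,d\nu .$$

By Hölder's inequality the last term is at most a constant times

$$\Theta\,e(t+4)^{1-\frac1{2p}}\big(q^{1-a}|P|^{2-\alpha p}\big)^{\frac1{2p}}\lesssim q^{\frac{1-a}{2p}}e(t+6).$$

Since $q$ is a fixed positive power of $|P|$, this proves (3.2). ∎

### 3.2 A Hardy Inequality

**Proposition 3.2.** *Let $\delta\in H^1$ and $k\in L^\infty$ satisfy $|k-\delta'|\le\mu$. Then for every $\varepsilon>0$,*

$$N(k)\le\varepsilon D(k)+C_\varepsilon\big(A\|\delta\|^2+\mu^2\big).$$

*Proof.* Let $\epsilon=\zeta/3$, and let $\rho\le\rho_0$ be a small dyadic length. Call a dyadic $P$ with $|P|\le\rho$ *good* if $E_P\le|P|^{2\epsilon}\Omega_P$, and *bad* otherwise. For small $\rho$, Lemma 3.1 shows that

$$E_P\lesssim\|V\|^2|P|^{3+\zeta}\qquad\text{if }P\text{ is bad}. \tag{3.3}$$

Let $k^P$ be the mean of $k$ against a standard smooth probability density supported in $P$. Integration by parts gives

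$$|k^P|^2\lesssim|P|^{-3}\int_P|\delta|^2+\mu^2. \tag{3.4}$$

Let $I=[x,x+r]$ with $r\le\rho$. Let $Q=Q(I)$ be the dyadic interval with $x\in Q$ and $|Q|/2<r\le|Q|$. Let $R=R(I)\supseteq Q$ be the largest dyadic interval of length at most $\rho$ such that all $P$ with $Q\subsetneq P\subseteq R$ are good. Then either $|R|=\rho$, or the parent of $R$ is bad. We split

$$k_I=(k_I-k^Q)+(k^Q-k^R)+k^R .$$

For the first term, $|k_I-k^Q|^2\lesssim\operatorname{Var}_{3Q}k$ and $v(I)\lesssim\rho^{2\beta}$. By (3.1) its contribution to $N(k)$ is $\lesssim\rho^{2\beta}D(k)$.

For the second term, the Cauchy–Schwarz inequality along the chain gives

$$|k^Q-k^R|^2\lesssim\rho^\epsilon\sum_{Q\subsetneq P\subseteq R}|P|^{-\epsilon}\operatorname{Var}_Pk .$$

By (3.1) its contribution is at most

$$C\rho^\epsilon\sum_{P\text{ good}}E_P|P|^{-\epsilon}\operatorname{Var}_Pk\lesssim\rho^\epsilon D(k).$$

For the third term, the intervals with a given $R(I)=R$ carry a mass $\int v^p\,d\nu\le E_R$, and their total mass is bounded. By (3.3) and (3.4) the contribution is at most a constant times

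$$\mu^2+\rho^{-3}\|\delta\|^2+\|V\|^2\sum_R|R|^\zeta\int_R|\delta|^2\ \lesssim\ \mu^2+\rho^{-3}A\|\delta\|^2 .$$

Now fix $\rho$ so that the first two contributions add up to at most $\varepsilon D(k)/2$. The intervals with $r>\rho$ contribute $\lesssim\rho^{-2}\|\delta\|_\infty^2+\mu^2$. We conclude by interpolating $\|\delta\|_\infty$ between $\|\delta\|$ and $\|\delta'\|\lesssim\|k\|+\mu$. ∎

### 3.3 Semiconvexity

For two knots $\gamma_0,\gamma_1\in\mathcal C_\Lambda$ with $L^2$-gradients we put

$$A=1+\|V_0\|^2+\|V_1\|^2,\qquad K=1+\|\kappa_0\|_\infty+\|\kappa_1\|_\infty .$$

By (2.4), $K^6\le K^{4+4\vartheta}\lesssim A$.

**Proposition 3.3.** *There is $\mu_1>0$ with the following property. Let $\gamma_0$ have unit speed. Let $\gamma_0+u$ be a $C^1$ parameterization of $\Gamma_1$ with speed $m$ and unit tangent $\tau_0+k$. If $\|m-1\|_\infty\le\mu_1$ and $\|m-1\|\lesssim K\|u\|$, then*

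$$F(\gamma_1)-F(\gamma_0)+\int\langle V_0,u\rangle\,ds_0\ \ge\ c\|k\|^2-CA\|u\|^2 .$$

*Proof.* The speed $m$ may be too rough for Lemma 2.3, so we re-parameterize. Let $\ell=K^{-2}$ and $S(x)=\int_0^xm$. Let $S_\ell$ be the convolution of $S$ with an even mollifier at scale $\ell$. Then

$$\|S_\ell-S\|_\infty\lesssim\ell^{1/2}\|m-1\|\lesssim\|u\|,$$

$$\mu:=\|S_\ell'-1\|_\infty+\ell\|S_\ell''\|_\infty\lesssim\min\big(\mu_1,\ K^2\|u\|\big).$$

Define $\delta$ by $\gamma_0+\delta=(\gamma_0+u)\circ S^{-1}\circ S_\ell$. This is a $C^2$ parameterization of $\Gamma_1$ with speed $S_\ell'$. Write its unit tangent as $\tau_0+\tilde k$. By Taylor's theorem,

$$\delta=u+(S_\ell-S)(\tau_0+k)+O(K\|u\|^2),\qquad |\tilde k-k|\lesssim K\|u\|,\qquad \|\delta\|\lesssim\|u\| .$$

Lemma 2.3 and Proposition 3.2 give

$$F(\gamma_1)-F(\gamma_0)+\int\langle V_0,\delta\rangle\,ds_0\ge c\|\tilde k\|^2-CA\|\delta\|^2-C\mu^2\ell^{-2\vartheta}.$$

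Here $\mu^2\ell^{-2\vartheta}\lesssim K^{4+4\vartheta}\|u\|^2\lesssim A\|u\|^2$. Since $V_0$ is normal,

$$\Big|\int\langle V_0,\delta-u\rangle\,ds_0\Big|\lesssim\|V_0\|\,\|u\|\,\|k\|+\|V_0\|K\|u\|^2 .$$

Young's inequality completes the proof. ∎

**Lemma 3.4 (Normal graphs).** *There is $\varepsilon_0>0$ with the following property. Let $\gamma_0,\gamma_1\in\mathcal C_\Lambda$, where $\gamma_0$ is $C^2$, has unit speed, and has curvature at most $K_0$, with $K_0\ge1$. Suppose that $\Gamma_1$ lies within distance $\varepsilon_0/K_0$ of $\Gamma_0$. Then $\Gamma_1$ has a $C^1$ parameterization $\gamma_0+u$ with $u\perp\tau_0$ and $|u|=\operatorname{dist}(\gamma_0+u,\Gamma_0)$. Its speed $m$ and unit tangent $\tau_0+k$ satisfy*

$$\|k\|_\infty\lesssim\|u\|_\infty^{\beta/(1+\beta)},\qquad |m-1|\lesssim K_0|u|+|k|^2. \tag{3.5}$$

*If both knots have $L^2$-gradients, then also*

$$\|m-1\|+\|k\|_{L^4}^2\lesssim K\|u\|, \tag{3.6}$$

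$$\int\langle V_1,u\rangle\,ds_1-\int\langle V_0,u\rangle\,ds_0\le-c\|k\|^2+CA\|u\|^2, \tag{3.7}$$

$$KA^{1/2}\|u\|_\infty\|u\|\le\varepsilon\|k\|^2+C_\varepsilon A\|u\|^2\quad\text{for every }\varepsilon>0. \tag{3.8}$$

*Proof.* By the chord estimate in Lemma 2.2 and the curvature bound, the nearest point projection $\Pi$ onto $\Gamma_0$ is well defined and $C^1$ within distance $c/K_0$.

Let $d=\max_{\Gamma_1}\operatorname{dist}(\cdot,\Gamma_0)$. Compare a chord of $\Gamma_1$ of length $t$ with the chord joining the projections of its endpoints. This shows that corresponding tangent lines make an angle $\lesssim t^\beta+d/t$. We take $t=d^{1/(1+\beta)}$.

For small $\varepsilon_0$, the restriction of $\Pi$ to $\Gamma_1$ is therefore a covering. It is injective, because points with the same image lie on a subarc of length $O(d)$. Differentiating $\langle u,\tau_0\rangle=0$ gives $m(1-\frac12|k|^2)=1-\langle u,\kappa_0\rangle$. This proves (3.5).

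Next, $u'=k+(m-1)\tau_1$, $\langle k,\tau_1\rangle=\frac12|k|^2$, and $|k'|\lesssim K$. Since $m-1$ is uniformly small,

$$\int|k|^4\lesssim\int|k|^2\langle k,u'\rangle\lesssim K\int|k|^2|u| .$$

Together with (3.5), this gives (3.6). We may now apply Proposition 3.3 from $\gamma_0$ to $\gamma_1$ and, in the arc length of $\Gamma_1$, from $\gamma_1$ to $\gamma_0$. The sum of the two inequalities is (3.7).

Finally, $\|u'\|\lesssim\|k\|+K\|u\|$, so

$$\|u\|_\infty\lesssim\|u\|^{1/2}\|k\|^{1/2}+K^{1/2}\|u\| .$$

Young's inequality and $K^4\lesssim A$ give (3.8). ∎

## 4. Long Time Existence

Fix $\Lambda=F(\gamma_0)+2$.

### 4.1 The Time Discretization

Let $\gamma^j$ be a $C^2$ knot with $F(\gamma^j)\le\Lambda-1$, and let $h>0$. Among the curves of $\mathcal C_\Lambda$ in the closed neighborhood of $\Gamma^j$ given by Lemma 3.4, we minimize

$$F(\gamma^j+u)+\frac1{2h}\int|u|^2\,ds_j .$$

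A minimizer $\gamma^{j+1}=\gamma^j+u$ exists by Lemma 2.2. With $z_j=\|u\|/h$,

$$hz_j^2\le2\big(F(\gamma^j)-F(\gamma^{j+1})\big). \tag{4.1}$$

As $|u'|\lesssim1$, we get $\|u\|_\infty\lesssim h^{1/3}$. So the minimizer is interior once $h$ is small in terms of $\Lambda$ and the curvature of $\gamma^j$.

Let $\tau$ be the tangent of $\gamma^{j+1}$. A variation $\xi$ of $\gamma^{j+1}$ changes the graph function at the rate

$$\xi-\frac{\langle\xi,\tau_j\rangle}{\langle\tau,\tau_j\rangle}\,\tau .$$

Hence $\gamma^{j+1}$ has an $L^2$-gradient, given by

$$mV_{j+1}=\frac1h\Big(u-\frac{\langle u,\tau\rangle}{\langle\tau,\tau_j\rangle}\,\tau_j\Big). \tag{4.2}$$

By Proposition 2.4, $\gamma^{j+1}$ is again $C^2$. Put $y_j=\|V_j\|^2$. By (4.2), $y_{j+1}$ is comparable to $z_j^2$.

**Lemma 4.1.** *There is $C_1=C_1(\Lambda)$ with the following property. If $\gamma^0$ has an $L^2$-gradient, $F(\gamma^0)\le\Lambda-1$, and $h\le h_0(\Lambda,y_0)$, then the scheme is defined for all $j$ and*

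$$1+y_j\le C_1(1+y_i)\qquad\text{for }i\le j .$$

*Proof.* Assume inductively that $1+y_j\le C_1(1+y_0)$. By Proposition 2.4, the curves satisfying this bound are relatively compact in $C^2$ modulo translations.

By (3.5), $\gamma^{j+1}-\gamma^j\to0$ in $C^1$ as $h\to0$, uniformly over such curves. Now $F$ is continuous in $C^2$ and lower semicontinuous in $C^1$. So (4.1) shows that $hz_j^2\to0$ uniformly.

By (4.2), $\int\langle V_{j+1},u\rangle\,ds_{j+1}=hz_j^2$. Thus (3.7) gives

$$hz_j^2+c\|k\|^2\le h\,y_j^{1/2}z_j+CAh^2z_j^2,$$

and therefore

$$z_j^2+2c\|k\|^2/h\le y_j+CAhz_j^2. \tag{4.3}$$

Here $A\lesssim1+y_j+z_j^2$. Since $hz_j^2$ is small, (4.3) yields $z_j^2\lesssim1+y_j$. Hence $A\lesssim1+y_j$.

Next we use (4.2), (3.6), and (3.8), together with $\|u\|=hz_j\lesssim hA^{1/2}$:

$$\begin{aligned}y_{j+1}&\le z_j^2+\frac C{h^2}\int|u|^2\big(|m-1|+|k|^2\big)\\&\le z_j^2+\frac Ch KA^{1/2}\|u\|_\infty\|u\|\\&\le z_j^2+2c\|k\|^2/h+CAhz_j^2 .\end{aligned}$$

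Combining this with (4.3) gives

$$1+y_{j+1}\le(1+y_j)(1+Chz_j^2).$$

By (4.1), $\sum_jhz_j^2\le2\Lambda$. So the induction closes with $C_1=e^{2C\Lambda}$. ∎

Average the estimate of Lemma 4.1 over $1\le i\le j$ and use $\sum_{i\ge1}hy_i\lesssim1$. If also $h(1+y_0)\le1$, we obtain

$$y_j\lesssim1+\frac1{(j+1)h}\qquad\text{for all }j\ge0. \tag{4.4}$$

### 4.2 Passing to the Limit

We first approximate the initial curve. Let $\chi_\varepsilon$ be a mollifier. The curves $\chi_\varepsilon*\gamma_0$ converge to $\gamma_0$ in $C^1$. By Jensen's inequality their energy integrands are bounded by

$$Cr^{-\alpha p}\int\chi_\varepsilon(x')\,v(I-x')^p\,dx',$$

which converges in $L^1$. So their energies converge to $F(\gamma_0)$.

One step of the scheme, with a very small step size, turns each of them into a nearby curve with an $L^2$-gradient and no larger energy. We thus have curves $\gamma^{0}\to\gamma_0$ with $L^2$-gradients and $\limsup F(\gamma^0)\le F(\gamma_0)$. For each of them we choose a step size $h$ for which (4.4) holds, in such a way that $h\to0$.

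Parameterize all $\gamma^j$ on $\mathbb T$ with constant speed, with $\gamma^{j+1}(0)$ lying over $\gamma^j(0)$. By (3.6),

$$\gamma^{j+1}(x)=(\gamma^j+u)(x+\varsigma(x)),\qquad|\varsigma|\lesssim Khz_j .$$

Hence $\|\gamma^{j+1}-\gamma^j\|/h\lesssim Kz_j\lesssim(1+y_j)^{2/3}$. Moreover, by (4.2), the normal part of $(\gamma^{j+1}-\gamma^j)/h$ differs from $V_{j+1}$ by $o(1)$ in $L^2$ as $h\to0$, uniformly where $y_j$ stays bounded.

By (4.4), the piecewise linear interpolants satisfy

$$\|\partial_t\gamma\|\lesssim(1+1/t)^{2/3}, \tag{4.5}$$

which is integrable at $t=0$. They are bounded in $C^{1,\beta}$ on bounded time intervals, and in $C^{2,\eta}$ away from $t=0$. A subsequence therefore converges locally uniformly, in $C^1$ on $[0,\infty)$ and in $C^2$ on $(0,\infty)$.

By the closedness property of Section 2.2, the limit satisfies $\partial_t^\perp\gamma=V(\gamma_t)$ and $\|V(\gamma_t)\|^2\lesssim1+1/t$. So it is a solution. Proposition 2.4 gives assertion (2) of Theorem 1.2.

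We also have $F(\gamma_t)\le F(\gamma_0)$. By lower semicontinuity, $F(\gamma_t)\to F(\gamma_0)$ as $t\to0$.

### 4.3 The Energy Identity

Let $\gamma$ be any solution, and let $t,t'$ be close times in a compact subinterval of $(0,T)$. Convexity of the length and an integration by parts give

$$|L(\gamma_{t'})-L(\gamma_t)|\lesssim K\|\gamma_{t'}-\gamma_t\| .$$

So Proposition 3.3 applies to the constant speed parameterizations. With a constant depending on the subinterval,

$$F(\gamma_{t'})-F(\gamma_t)\ge-\int\langle V(\gamma_t),\gamma_{t'}-\gamma_t\rangle\,ds-C|t'-t|^2 .$$

This holds for both orders of $t$ and $t'$. Thus $F(\gamma_t)$ is locally Lipschitz, and

$$\frac d{dt}F(\gamma_t)=-\|V\|^2\qquad\text{almost everywhere}.$$

This proves assertion (1). It also shows that $\|V\|^2$ is integrable near $t=0$ for every solution.

## 5. Uniqueness

Write the velocity of a solution as $\partial_t\gamma=V+\varphi\tau$. Difference quotients in time of the identity $|\gamma'|^2=L^2$ show that, for almost every $t$,

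$$\partial_s\varphi=\langle\kappa,V\rangle+\dot L/L \tag{5.1}$$

in the weak sense. After a time dependent shift of the parameter we may assume that $\varphi$ has mean zero. Then

$$\|\partial_t\gamma\|\lesssim K\|V\|. \tag{5.2}$$

**Lemma 5.1.** *Let $\gamma_0(t)$ and $\gamma_1(t)$ be solutions in $\mathcal C_\Lambda$. Suppose that, on a compact interval of positive times, $\Gamma_1(t)$ lies within distance $\varepsilon_0/(2K(t))$ of $\Gamma_0(t)$. Then*

$$Y(t)=\frac12\int_{\Gamma_1(t)}\operatorname{dist}(\cdot,\Gamma_0(t))^2\,ds_1$$

*is Lipschitz there, and $Y'\le CA(t)Y$.*

*Proof.* Define $\psi_t$ by requiring that $\gamma_0(t,\psi_t(x))$ be the point of $\Gamma_0(t)$ nearest to $\gamma_1(t,x)$. By Lemma 3.4 it is bi-Lipschitz with a uniform constant. We have

$$Y(t')\le\tfrac12L_1(t')\int_{\mathbb T}|\gamma_1(t',x)-\gamma_0(t',\psi_t(x))|^2\,dx,$$

with equality at $t'=t$. Hence $Y$ is Lipschitz, and for almost every $t$,

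$$Y'=\int\big\langle u,\ \partial_t\gamma_1-(\partial_t\gamma_0)\circ\psi_t\big\rangle\,ds_1+\frac{\dot L_1}{L_1}Y .$$

The tangential velocity of $\gamma_0$ is orthogonal to $u$. For that of $\gamma_1$ we use $\langle u,\tau_1\rangle=\frac12\partial_{s_1}|u|^2$, integrate by parts, and insert (5.1). This gives

$$Y'=\int\langle u,V_1\rangle\,ds_1-\int\langle u,V_0\rangle\,m\,ds_0-\frac12\int|u|^2\langle\kappa_1,V_1\rangle\,ds_1 .$$

By (3.6) and (3.7),

$$Y'\le-c\|k\|^2+CA\|u\|^2+CKA^{1/2}\|u\|_\infty\|u\| .$$

Now apply (3.8). ∎

*Completion of the proof of Theorem 1.2.* Take two solutions with the same initial curve. For small $t$ we have $A\le C/t$, and so $K\le Ct^{-1/6}$.

By (5.2), each solution moves by $O(t^{1/3})$ in $L^2$ up to time $t$. Since the curves are uniformly Lipschitz, it moves by $O(t^{2/9})$ in $L^\infty$. As $\frac29>\frac16$, Lemma 5.1 applies on some interval $(0,t_0]$.

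The function $A$ is integrable there, and $Y(t)\to0$ as $t\to0$. Gronwall's lemma gives $Y=0$ on $(0,t_0]$. The same argument can be restarted at any later time, which proves uniqueness.

For (3), the bounds (2) and (4.5) are uniform along a sequence of initial curves of bounded energy. As in Section 4.2, every subsequence of the solutions has a further subsequence converging to a solution. The limit is determined by uniqueness.

For (4), assertion (2) gives a subsequence of $\gamma_{t_j}$ that converges in $C^2$ after translations. Since $\int_0^\infty\|V\|^2dt<\infty$, there are times $t_j'$ with $t_j'-t_j\to0$ and $\|V(\gamma_{t_j'})\|\to0$. By (4.5) the curves $\gamma_{t_j'}$ have the same limit, and by closedness this limit is critical. The knot class is preserved because $\gamma_t$ is continuous in $C^1$ and converges in $C^1$ to a knot along the subsequence. ∎

## 6. Asymptotics of the Flow

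### 6.1 A Łojasiewicz–Simon Gradient Estimate

We follow Simon's finite-dimensional reduction [16].

**Proposition 6.1.** *Let $\gamma_*$ be a critical knot of constant speed with nowhere vanishing curvature. Then there are $\theta\in(0,\frac12]$ and $C<\infty$ such that*

$$|F(\gamma)-F(\gamma_*)|^{1-\theta}\le C\|V(\gamma)\|$$

*for all constant speed knots $\gamma$ that have an $L^2$-gradient and are sufficiently close to $\gamma_*$ in $C^2$.*

*Proof.* Constants may now depend on $\gamma_*$, and $\nu$ refers to intervals of $\mathbb T$. Let $H=H^{(1+a)/2}(\mathbb T)$, with the equivalent norm

$$\|k\|_H^2=\|k\|^2+\int r^{2p-2}\operatorname{Var}_Ik\,d\nu .$$

Then $C^1\subset H\subset C^0$ and $\|kk'\|_H\lesssim\|k\|_\infty\|k'\|_H+\|k'\|_\infty\|k\|_H$. Put

$$X=\{w\in H:w'\in H\},\qquad Z=\{\Sigma\in H^*:\Sigma'\in H^*\}.$$

The space $X$ embeds compactly in $C^1$.

*Step 1: An unconstrained functional.* Since the curvature does not vanish, $\operatorname{Var}_I\tau_*$ is comparable to $r^2$. In particular $\tau_*\in X$ by (2.4). Let $\mathcal E(w)=\int f(\operatorname{Var}_Iw)\,d\nu$. For $w$ near $\tau_*$ in $C^1$, $l>0$, and $z\in\mathbb R^n$ define

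$$\mathcal F(w,l,z)=l^{2-\alpha p}\,\mathcal E\Big(\frac w{|w|}\Big)+\lambda l-\Big\langle z,\int_{\mathbb T}\frac w{|w|}\Big\rangle+\big\||w|-1\big\|_H^2 .$$

Then $\mathcal F(\tau,L,z)=F(\gamma)$ for every $z$.

Let $\Psi_\gamma(e)$ be the right-hand side of (2.3) with $\xi'$ replaced by a field $e$ that need not have mean zero. Define $z_\gamma$ by $\langle z_\gamma,e\rangle=\Psi_\gamma(e)$ for constant $e$. It depends continuously on $\gamma\in C^2$. At the point $(\tau,L,z_\gamma)$ we have

$$D_w\mathcal F[k]=\Psi_\gamma\Big(k^\perp-\int_{\mathbb T}k^\perp\Big),\qquad \partial_l\mathcal F=\frac1L\,DF[\gamma-\gamma(0)],\qquad \partial_z\mathcal F=0 .$$

Thus

$$\|D\mathcal F(\tau,L,z_\gamma)\|_{(H\times\mathbb R^{n+1})^*}\lesssim\|V(\gamma)\|. \tag{6.1}$$

It suffices to prove a Łojasiewicz inequality for $\mathcal F$ at its critical point $(\tau_*,L_*,z_{\gamma_*})$, with respect to this dual norm, in a $C^1$-neighborhood.

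*Step 2: Analyticity.* Extend all inner products complex bilinearly. In a small complex $C^1$-neighborhood of $\tau_*$ we have $|f^{(j)}(\operatorname{Var}_Iw)|\lesssim r^{2p-2j}$ for $j\le2$. The formula

$$D^2\mathcal E[k,k']=\int\Big(2f'\operatorname{Cov}_I(k,k')+4f''\operatorname{Cov}_I(w,k)\operatorname{Cov}_I(w,k')\Big)d\nu$$

and its analogue for $D\mathcal E$ show the following. The maps $D_w\mathcal F$ and $D_w^2\mathcal F$ are holomorphic on that neighborhood, with values in $H^*$ and in the bounded bilinear forms on $H$, respectively. By Cauchy's estimates, $D_w^3\mathcal F$ is bounded on $C^1\times H\times H$.

For real arguments, $f'\gtrsim r^{2p-2}$ and $f''\ge0$. So the term $\mathcal E$ controls the normal part of a variation at $\tau_*$, and the last term of $\mathcal F$ controls the tangential part. This gives

$$D_w^2\mathcal F[k,k]\ge c\|k\|_H^2-C\|k\|_\infty\|k\|_H .$$

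Hence there is $N_0$ such that $D_w^2\mathcal F$ is uniformly coercive, in a real $C^1$-neighborhood, on the space $H_{\rm h}$ of functions whose Fourier modes of order at most $N_0$ vanish. Define $X_{\rm h}$ and $Z_{\rm h}$ in the same way.

*Step 3: The reduction.* Since $\mathcal F$ is invariant under shifts of the parameter, for $w\in X$ we have

$$(D_w\mathcal F)'=D_w^2\mathcal F[w',\cdot\,].$$

So $D_w\mathcal F$ is analytic from a neighborhood in $X$ to $Z$. Its linearization $\mathcal L$ at the critical point satisfies

$$(\mathcal Lk)'=\mathcal L(k')+D_w^3\mathcal F[k,\tau_*',\cdot\,].$$

Coercivity gives $\|k\|_X\lesssim\|\mathcal Lk\|_{Z_{\rm h}}+\|k\|_{C^1}$ for $k\in X_{\rm h}$. We remove the last term by interpolation and by coercivity once more.

The same estimate holds uniformly along the segment from $\mathcal L$ to the Riesz map of $H$. By the method of continuity, $\mathcal L:X_{\rm h}\to Z_{\rm h}$ is an isomorphism.

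Let $\mathbf c$ consist of $l$, $z$, and the low Fourier modes of $w$. By the analytic implicit function theorem there is $w_{\mathbf c}\in X$, analytic in $\mathbf c$ and with the given low modes, at which $D_w\mathcal F$ vanishes on $H_{\rm h}$. So $\Phi(\mathbf c)=\mathcal F(w_{\mathbf c},l,z)$ is an analytic function of finitely many variables.

Let $(w,l,z)$ be any point close to the critical point, with $w$ close in $C^1$. Let $d$ be the dual norm of $D\mathcal F$ there. Coercivity along the segment from $w_{\mathbf c}$ to $w$ gives $\|w-w_{\mathbf c}\|_H\lesssim d$. Consequently

$$|\mathcal F(w,l,z)-\Phi(\mathbf c)|\lesssim d^2,\qquad|\nabla\Phi(\mathbf c)|\lesssim d .$$

Łojasiewicz's gradient inequality for $\Phi$, together with (6.1), finishes the proof. ∎

### 6.2 Proof of Theorem 1.3

Normalize the parameterization as in Section 5. Then $\|\partial_t\gamma\|\lesssim\|V\|$ for $t\ge1$.

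Let $\gamma_*$ be a limit with nowhere vanishing curvature, attained along $t_j\to\infty$. The energy decreases to $F_*=F(\gamma_*)$. If it reaches this value in finite time, the curve is stationary from then on.

Otherwise Proposition 6.1 applies as long as $\gamma_t$ stays $C^2$-close to the translate and parameter shift of $\gamma_*$ that approximates $\gamma_{t_j}$. During this time,

$$-\frac d{dt}\big(F(\gamma_t)-F_*\big)^\theta\ge c\|V\|\ge c'\|\partial_t\gamma\| .$$

So the $L^2$-length of this part of the trajectory is at most $C(F(\gamma_{t_j})-F_*)^\theta$. By interpolation with the uniform $C^{2,\eta}$ bound, the curve also moves little in $C^2$. For large $j$ it therefore never leaves the neighborhood. The trajectory has finite length in $L^2$, and it converges in $C^2$.

For the last statement we use the theorem of Abrams, Cantarella, Fu, Ghomi, and Howard [1]: for $p\ge1$ and $0<\alpha<2+1/p$, round circles are the only minimizers of $E^{\alpha,p}$ among closed curves of given length. Hence the minimizers of $F$ are the circles of one radius.

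By Proposition 2.4 and compactness, a critical knot with energy close to $\inf F$ is $C^2$-close to such a circle. By Proposition 6.1 it has the same energy, so it is itself a circle. Thus, if $F(\gamma_0)$ is close to $\inf F$, every limit in Theorem 1.2(4) is a round circle, and the first part of the proof applies. ∎

## References

[1] A. Abrams, J. Cantarella, J. H. G. Fu, M. Ghomi, R. Howard, Circles minimize most knot energies, *Topology* 42 (2003), 381–394.

[2] F. Almgren, J. E. Taylor, L. Wang, Curvature-driven flows: a variational approach, *SIAM J. Control Optim.* 31 (1993).

[3] N. Arcozzi, R. Rochberg, E. Sawyer, Carleson measures for analytic Besov spaces, *Rev. Mat. Iberoamericana* 18 (2002).

[4] S. Blatt, Boundedness and regularizing effects of O'Hara's knot energies, *J. Knot Theory Ramifications* 21 (2012), 1250010.

[5] S. Blatt, The gradient flow of O'Hara's knot energies, arXiv:1601.02840.

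[6] S. Blatt, The gradient flow of the Möbius energy: ε-regularity and consequences, arXiv:1601.07023.

[7] S. Blatt, C. Hopper, N. Vorderobermeier, A minimising movement scheme for the $p$-elastic energy of curves, *J. Evol. Equ.* 22 (2022).

[8] S. Blatt, Ph. Reiter, A. Schikorra, On O'Hara knot energies I: regularity for critical knots, *J. Differential Geom.* 121 (2022).

[9] L. Brasco, E. Lindgren, Higher Sobolev regularity for the fractional $p$-Laplace equation in the superquadratic case, *Adv. Math.* 304 (2017).

[10] E. Döhrer, N. Freches, Convergence of gradient flows on knotted curves, arXiv:2511.07214.

[11] M. H. Freedman, Z.-X. He, Z. Wang, Möbius energy of knots and unknots, *Ann. of Math.* 139 (1994), 1–50.

[12] Z.-X. He, The Euler–Lagrange equation and heat flow for the Möbius energy, *Comm. Pure Appl. Math.* 53 (2000).

[13] S. Kawakami, T. Nagasawa, Variational formulae and estimates of O'Hara's knot energies, arXiv:1908.11677.

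[14] H. Matt, D. Steenebrügge, H. von der Mosel, Banach gradient flows for various families of knot energies, arXiv:2204.13603.

[15] J. O'Hara, Family of energy functionals of knots, *Topology Appl.* 48 (1992); Energy functionals of knots II, *Topology Appl.* 56 (1994), 45–61.

[16] L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, *Ann. of Math.* 118 (1983).
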